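# A short proof of the integration of Lie bialgebroids with transitive double

Claude

*Autonomous unpublished manuscript*

**Abstract.** Álvarez extended the Lu–Weinstein double symplectic groupoid to Lie bialgebroids whose Courant algebroid is transitive. We give a short proof of his theorem under the same hypotheses. The 2-form measures the failure of a commutative square to commute in a central extension, so it is closed and additive under both ways of pasting squares. Its kernel is therefore a double groupoid. A vector in the kernel is then seen to vanish first at the corners of the square and then on its sides.

## 1. Introduction

**Previous results.** Lu and Weinstein [8] integrated every Lie bialgebra to a double symplectic groupoid, made of commutative squares in the double group. Ševera [12] realised this groupoid as a moduli space of flat connections. He expressed its symplectic form through a central extension of the gauge group by closed 2-forms.

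Álvarez [1, Theorem 4.10] extended the construction to Lie bialgebroids $(A,B)$ whose double $A\oplus B$ is transitive, under the integrability hypotheses recalled in §2. The exact case is used by Álvarez, Gualtieri and Jiang [2] in generalized Kähler geometry. Álvarez, Krishna and Ronchi [3] build on the general case to compare the integrations of different Manin triples. Li-Bland and Meinrenken [7] simplified the related integration of Lie bialgebroids to Poisson groupoids. We know of no proof of Álvarez's theorem in full generality simpler than the original one.

The original proof has four stages.

1. It constructs an auxiliary *double quasi-symplectic groupoid* and proves its cocycle and nondegeneracy conditions [1, Proposition 4.8].
2. It differentiates this object to a multiplicative Dirac structure [1, Proposition 4.4], using the structure maps computed in [1, Appendix A].
3. It pulls both objects back and applies a gauge transformation, which gives a closed multiplicative 2-form on the space of squares.
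4. It proves nondegeneracy of this form by splitting the tangent space along the base into four summands, counting the rank of the core, and propagating in two directions.

**What is new.** The theorem is Álvarez's, and our contribution is a direct proof of it.

- Stages 1–3 are replaced by a short transversality check and the single identity
$$\hat x\,\hat v=\hat u\,\hat y+\Omega .$$
This uses Ševera's central extension, carried over from groups to groupoids. The 2-shifted lagrangian structures become multiplicative lifts to the extension.
- Both nondegeneracy proofs are replaced by one argument, which works at every point and needs no decomposition or dimension count.

The second argument uses two values of $\Omega$, which also occur in stage 4 of [1]. We compute them directly from the hypotheses. It also uses elementary properties of multiplicative forms (compare [4, §3]), which we reprove.

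No result of [1] is used, and no Courant bracket is computed. Apart from basic facts on Lie groupoids, we quote only the classical descriptions of the infinitesimal objects of symplectic and Poisson groupoids. They are stated in §2.3 and enter only in the last step.

## 2. The theorem

### 2.1. Conventions

In a Lie groupoid $\Gamma\rightrightarrows N$, the product $gh$ is defined when $s(g)=t(h)$. We regard $N$ as a submanifold of $\Gamma$. The Lie algebroid is $\operatorname{Lie}(\Gamma)=\ker Ts|_N$, with anchor $Tt$. Products and inverses of tangent vectors are taken in the tangent groupoid $T\Gamma\rightrightarrows TN$.

For a form $\alpha$ on $\Gamma$ and a form $\omega$ on the manifold $\Gamma^{(2)}$ of composable pairs, put
$$\delta\alpha=g^*\alpha+h^*\alpha-(gh)^*\alpha,$$
$$\delta\omega=(h,k)^*\omega-(gh,k)^*\omega+(g,hk)^*\omega-(g,h)^*\omega .$$
Here $g,h,k$ are the projections from composable pairs or triples. The form $\alpha$ is *multiplicative* if $\delta\alpha=0$.

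As in [1], a *double Lie groupoid* is a groupoid object in Lie groupoids for which the map sending a square to a pair of adjacent sides is a submersion. This map need not be surjective. A *double symplectic groupoid* is a double Lie groupoid with a symplectic form that is multiplicative for both products.

### 2.2. Hypotheses

Let $(A,B)$ be a Lie bialgebroid over $M$ and let $E=A\oplus B$ be its Courant algebroid [9]. The metric $\langle\,,\rangle$ of $E$ puts $A$ and $B$ in duality. Assume that the anchor $\rho:E\to TM$ is surjective. The following are the hypotheses of [1, Theorem 4.10], with the definitions written out.

**(H1) A Lie groupoid $G\rightrightarrows M$ integrates $E/\rho^*T^*M$.**

Write $\bar e\in\operatorname{Lie}(G)$ for the class of $e\in E$, so that $Tt(\bar e)=\rho e$.

The bundle $\mathbb E=t^*E\oplus s^*E$ over $G$ consists of triples $(e,g,f)$ with $e\in E_{t(g)}$ and $f\in E_{s(g)}$. Its metric, anchor and groupoid product are
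$$\langle e,e'\rangle-\langle f,f'\rangle,\qquad (e,g,f)\mapsto\bar e\cdot0_g\cdot\bar f^{-1},\qquad (e,g,f)(f,h,f')=(e,gh,f').$$

**(H2) A splitting of $\mathbb E$ is given, with closed 2-shifted 2-form $\omega_1+\omega_2$.**

Thus $\omega_1\in\Omega^3(G)$ and $\omega_2\in\Omega^2(G^{(2)})$ satisfy
$$d\omega_2=-\delta\omega_1,\qquad\delta\omega_2=0. \tag{1}$$
The splitting identifies $\mathbb E$ with $TG\oplus T^*G$. The anchor becomes the first projection, and the metric becomes $\langle X+\mu,Y+\nu\rangle=\mu(Y)+\nu(X)$. The product of composable elements becomes $(X+\mu)(Y+\nu)=XY+\lambda$, where
$$\lambda(UV)=\mu(U)+\nu(V)-\omega_2\big((X,Y),(U,V)\big). \tag{2}$$

For $e\in E_m$, define the covector $\mu_e\in T_m^*G$, linear in $e$, by
$$(e,m,0)=\bar e+\mu_e .$$

**(H3) $A$ and $B$ are integrated by 2-shifted lagrangian groupoids $(\mathcal A,\Phi_A,\beta_A)$ and $(\mathcal B,\Phi_B,\beta_B)$.**

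Thus $\mathcal A$ and $\mathcal B$ are Lie groupoids over $M$ with Lie algebroids $A$ and $B$. Dropping subscripts, each carries a morphism $\Phi$ to $G$ over $\mathrm{id}_M$ and a 2-form $\beta$ such that
$$d\beta=-\Phi^*\omega_1,\qquad\delta\beta=\Phi^*\omega_2 . \tag{3}$$
That these data induce the given inclusions $A,B\subset E$ means that
$$T\Phi(e)=\bar e,\qquad\beta(e,w)=\mu_e(w)\qquad(e\in A_m\text{ or }B_m,\ \ w\in T_mM). \tag{4}$$

The definitions in [1] also require $d\omega_1=0$, normalisation of the forms, compatibility of the splitting with brackets, and a kernel and a dimension condition on the lagrangians. We will not need to invoke these. No connectedness is assumed.

From now on a bar also denotes the image under $\Phi$ or $T\Phi$. By (4), this agrees with the notation $\bar e$.

### 2.3. Two classical facts

**(F1)** ([5]; see also [6, Chapter 14].) Let $\Omega$ be a multiplicative symplectic form on $\Gamma\rightrightarrows N$. Then $N$ is lagrangian. There is a unique Poisson structure on $N$, said to be *induced* by $\Omega$, for which
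$$\flat:\operatorname{Lie}(\Gamma)\to T^*N,\qquad Z\mapsto\Omega(Z,\cdot)|_{TN},$$
is an isomorphism of Lie algebroids.

**(F2)** ([13], [11].) A *Poisson groupoid* is a Lie groupoid $\Gamma\rightrightarrows N$ with a Poisson structure for which the graph of multiplication is coisotropic in $\Gamma\times\Gamma\times\Gamma^-$. The minus sign denotes the opposite structure. The conormal bundle $\operatorname{Lie}(\Gamma)^*$ of $N$ is then a Lie subalgebroid of $T^*\Gamma$. The pair $(\operatorname{Lie}(\Gamma),\operatorname{Lie}(\Gamma)^*)$ is the *Lie bialgebroid of $\Gamma$*.

### 2.4. Statement

Let
$$D=\{(x,v,u,y)\in\mathcal B\times\mathcal A\times\mathcal A\times\mathcal B:\ s(x)=t(v),\ s(u)=t(y),\ \bar x\bar v=\bar u\bar y\}.$$
We picture its elements as squares:
$$\begin{array}{ccc}\cdot&\xleftarrow{\ \ u\ \ }&\cdot\\ {\scriptstyle x}\big\uparrow\ &&\ \big\uparrow{\scriptstyle y}\\ \cdot&\xleftarrow{\ \ v\ \ }&\cdot\end{array}$$
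Horizontal and vertical pasting define products over $\mathcal B$ and over $\mathcal A$, respectively:
$$(x,v,u,y)\circ(y,v',u',y')=(x,\,vv',\,uu',\,y'),$$
$$(x,v,u,y)\bullet(x',v',v,y')=(xx',\,v',\,u,\,yy').$$

**Theorem** (Álvarez). *Assume (H1)–(H3). Then $D$ is a double symplectic groupoid with sides $\mathcal A$ and $\mathcal B$, and with symplectic form*
$$\Omega=(\bar x,\bar v)^*\omega_2-(\bar u,\bar y)^*\omega_2-x^*\beta_B-v^*\beta_A+u^*\beta_A+y^*\beta_B . \tag{5}$$
*It integrates $(A,B)$. Precisely, the Poisson structures induced by $-\Omega$ on $\mathcal A$ and by $\Omega$ on $\mathcal B$ make them Poisson groupoids. Their Lie bialgebroids are $(A,B)$ and $(B,A)$, with duality given by the metric of $E$.*

The relative sign between the two sides is the usual one, and comes from the skew-symmetry of $\Omega$.

## 3. Proof

### Step 1. $D$ is a double Lie groupoid

Both products are associative. The units for $\circ$ and for $\bullet$ are, respectively,
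$$[x]=(x,s(x),t(x),x)\quad(x\in\mathcal B),\qquad[u]=(t(u),u,u,s(u))\quad(u\in\mathcal A).$$
The corresponding inverses of $(x,v,u,y)$ are $(y,v^{-1},u^{-1},x)$ and $(x^{-1},u,v,y^{-1})$. The interchange law holds because both ways of pasting a $2\times2$ array give its outer boundary. Also
$$[uu']=[u]\circ[u'],\qquad[xx']=[x]\bullet[x']. \tag{6}$$

For smoothness, we show that
$$q:\mathcal A\times_M\mathcal B\to G,\qquad q(u,y)=\bar u\bar y,$$
is a submersion. At a point $(m,m)$ with $m\in M$, take $w\in T_mM$, $a\in A_m$ and $b\in B_m$. Then $Tq$ sends $(w,w)$, $(a,0)$, $(\rho b,b)$ to $w$, $\bar a$, $\bar b$. Such vectors span $T_mG$, since $E=A+B$.

At a general point $(u,y)$, put $m=s(u)$ and choose local bisections $P$ through $u$ and $Q$ through $y$. Left and right translation give a local diffeomorphism $L_P\times R_Q$ of $\mathcal A\times_M\mathcal B$ taking $(m,m)$ to $(u,y)$. The map $q$ intertwines it with the local diffeomorphism $L_{\bar P}R_{\bar Q}$ of $G$. So $q$ is a submersion everywhere, and by symmetry so is $(x,v)\mapsto\bar x\bar v$.

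Thus $D$ is the fibre product of two submersions. It is an embedded submanifold of $\mathcal B\times\mathcal A\times\mathcal A\times\mathcal B$, and its tangent vectors are the quadruples of tangent vectors satisfying the same equations. The projections $(x,v)$ and $(u,y)$ are submersions, and hence so are the four sides. All structure maps are smooth by their formulas, so $D$ is a double Lie groupoid.

### Step 2. $\Omega$ is closed and multiplicative for both products

Fix a manifold $S$. Call $(g,\sigma)$ a *lift* of a smooth map $g:S\to G$ if $\sigma$ is a 2-form on $S$ with $d\sigma=g^*\omega_1$. When $g$ and $h$ are pointwise composable, set
$$(g,\sigma)(h,\tau)=\big(gh,\ \sigma+\tau+(g,h)^*\omega_2\big).$$
The first equation in (1) says that this is a lift of $gh$. The second says that the product is associative.

Two lifts of the same map differ by a unique closed 2-form $\kappa$, and we write $(g,\sigma)+\kappa=(g,\sigma+\kappa)$. Adding $\kappa$ to either factor of a product adds $\kappa$ to the product.

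For a map $u$ from $S$ to $\mathcal A$ or $\mathcal B$, put $\hat u=(\bar u,-u^*\beta)$. The first equation in (3) says that $\hat u$ is a lift. The second says that $\widehat{uu'}=\hat u\,\hat u'$.

For any map $\xi=(x,v,u,y):S\to D$, definition (5) now reads
$$\boxed{\ \hat x\,\hat v=\hat u\,\hat y+\xi^*\Omega\ } \tag{7}$$
Taking $\xi=\mathrm{id}_D$ exhibits $\Omega$ as the difference of two lifts of the same map. So $\Omega$ is closed.

Next let $S$ be the manifold of pairs $(\xi,\xi')$ composable for $\circ$, or for $\bullet$, with sides named as in §2.4. Applying (7) twice gives, respectively,
$$\hat x\,\hat v\,\hat v'=\hat u\,\hat y\,\hat v'+\xi^*\Omega=\hat u\,\hat u'\,\hat y'+\xi^*\Omega+\xi'^*\Omega,$$
$$\hat x\,\hat x'\,\hat v'=\hat x\,\hat v\,\hat y'+\xi'^*\Omega=\hat u\,\hat y\,\hat y'+\xi^*\Omega+\xi'^*\Omega .$$
Compare each line with (7) for the pasted square. In both cases the pullback of $\Omega$ by the product is $\xi^*\Omega+\xi'^*\Omega$, as required.

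### Step 3. Two values of $\Omega$

We use $[\,\cdot\,]$ also for the differentials of the unit maps. For $a\in A_m$, $b\in B_m$ and $w\in T_mM$,
$$[a]=(\rho a,a,a,0),\qquad[b]=(b,0,\rho b,b),\qquad[w]=(w,w,w,w).$$

**Lemma.**

(i) $\Omega([a],[b])=\langle a,b\rangle$.

(ii) *For every $\gamma\in T_m^*M$ there is $c\in T_{[m]}D$ such that $\Omega(c,[w])=\gamma(w)$ for all $w\in T_mM$.*

*Proof.* (i) Let $e,f\in E_m$. Apply (2) to the product $(e,m,0)(0,m,0)=(e,m,0)$, with $(U,V)=(\rho f,\bar f)$. This gives
$$\omega_2\big((\bar e,0),(\rho f,\bar f)\big)=\mu_e(\rho f)-\mu_e(\bar f).$$
Using this and (4), evaluate the six terms of (5) in order:
$$\begin{aligned}\Omega([a],[b])&=\big(\mu_b(\bar a)-\mu_b(\rho a)\big)+\big(\mu_a(\bar b)-\mu_a(\rho b)\big)+\mu_b(\rho a)-0+\mu_a(\rho b)+0\\&=\langle\bar a+\mu_a,\ \bar b+\mu_b\rangle=\langle a,b\rangle .\end{aligned}$$

(ii) Write $\rho^*\gamma=a-b$ with $a\in A_m$ and $b\in B_m$. Then $\bar a=\bar b$, so $c=(b,0,a,0)$ is tangent to $D$. The two $\omega_2$-terms of $\Omega(c,[w])$ cancel, leaving
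$$\Omega(c,[w])=\beta_A(a,w)-\beta_B(b,w)=\mu_{\rho^*\gamma}(w).$$
This is the scalar product in $\mathbb E$ of $(\rho^*\gamma,m,0)=0+\mu_{\rho^*\gamma}$ with $w+0$. Write $w+0=(e,m,f)$. Applying $Tt$ to the anchor gives $\rho e=w$. So the scalar product is $\langle\rho^*\gamma,e\rangle=\gamma(w)$. $\square$

### Step 4. $\Omega$ is nondegenerate

Let $K=\{Z\in TD:\Omega(Z,\cdot)=0\}$. For either product, multiplicativity says
$$\Omega(Z_1Z_2,\,W_1W_2)=\Omega(Z_1,W_1)+\Omega(Z_2,W_2).$$
Multiplication is a submersion, so $K$ is closed under products. Taking all four vectors to be units shows that the units are isotropic. Taking $Z_2=Z_1^{-1}$ and $W_2=W_1^{-1}$ then shows that inversion reverses the sign of $\Omega$. So $K$ is also closed under inverses. In particular, if $Z\in K$, then its source $Z^{-1}Z$ and its target $ZZ^{-1}$ lie in $K$, for either product.

Now let $Z=(X,V,U,Y)\in K$, based at any point $(x,v,u,y)$ of $D$. Its four sides $[X],[V],[U],[Y]$ lie in $K$. Consider $U$.

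*The corner vanishes.* The $\circ$-source of $[U]$ is $[Ts(U)]$, which therefore lies in $K$. By Lemma (ii), $Ts(U)=0$.

*The side vanishes.* Since $Ts(U)=0$, the product $a=U\cdot0_{u^{-1}}$ is defined and belongs to $A$. The set $K$ contains all zero vectors, so (6) gives
$$[a]=[U]\circ[0_{u^{-1}}]\in K.$$
By Lemma (i), $\langle a,B\rangle=0$. Hence $a=0$ and $U=a\cdot0_u=0$.

The same argument applies to $V$. With $A,B$ and $\circ,\bullet$ interchanged, it applies to $X$ and $Y$. Thus $Z=0$, and $(D,\Omega)$ is a double symplectic groupoid.

### Step 5. $D$ integrates $(A,B)$

The sides of a double symplectic groupoid are Poisson groupoids [13], [10]. We include the argument, to make clear that it needs no surjectivity of the map to two adjacent sides.

By (F1), $\dim D=2\dim\mathcal A=2\dim\mathcal B$. Consider the symplectic groupoid
$$D\times D\times D^-\rightrightarrows\mathcal B\times\mathcal B\times\mathcal B^-$$
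with product $\circ$. The graph $\Lambda$ of $\bullet$ is an isotropic submanifold of it, of dimension $2\dim D-\dim\mathcal A=3\dim\mathcal B$. Both $s$ and $t$ retract $\Lambda$ onto the graph $\Lambda_0$ of the multiplication of $\mathcal B$.

Hence $L=T\Lambda|_{\Lambda_0}\cap\ker Ts$ has rank $3\dim\mathcal B-\dim\Lambda_0$. Since $\Lambda$ is isotropic, $\flat(L)$ lies in the conormal bundle of $\Lambda_0$ in $\mathcal B^3$, and the two are equal by rank. The Poisson anchor maps $\flat(L)$ to $Tt(L)\subset T\Lambda_0$. So $\Lambda_0$ is coisotropic, and $\mathcal B$ is a Poisson groupoid.

It remains to identify its Lie bialgebroid. By (6), $u\mapsto[u]$ is a groupoid morphism $\mathcal A\to(D,\circ)$. Differentiating it and composing with $\flat$ gives a Lie algebroid morphism
$$A\to T^*\mathcal B,\qquad a\mapsto\Omega([a],[\,\cdot\,]).$$
This covector vanishes on $TM$ because $[\mathcal A]$ is isotropic. By Lemma (i), it equals $\langle a,\cdot\rangle$ on $B$. So the metric is a Lie algebroid isomorphism from $A$ onto the conormal algebroid $B^*$ of (F2), and the Lie bialgebroid of $\mathcal B$ is $(B,A)$.

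Finally, interchange the two products and replace $\Omega$ by $-\Omega$. Since $-\Omega([b],[a])=\langle b,a\rangle$, the same argument shows that $\mathcal A$ is a Poisson groupoid with Lie bialgebroid $(A,B)$. This proves the theorem. $\blacksquare$
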